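\documentclass[preprint]{elsarticle}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newproof{pf}{Proof}
\newproof{potgeom}{Proof of Theorem~\ref{thm:geom}}
\newproof{potoct}{Proof of Theorem~\ref{thm:oct}}

\def\bara{B\'ar\'any}
\def\cara{Carath\'eodory}
\def\R{\mathbb{R}}
\def\S{\mathbf{S}}
\def\conv{\operatorname{conv}}
\def\zero{\mathbf{0}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the colourful simplicial depth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each of $d+1$ sets of $d+1$ points in $\R^d$ has the origin in its convex hull. Sarrabezolles proved that there are at least $d^2+1$ ways to select one point from each set so that the selected points also have the origin in their convex hull, as conjectured by Deza, Huang, Stephen, and Terlaky. We give a short proof of this theorem and of her more general bound for octahedral systems. We partition an octahedral system into minimal ones and bound the size of each part by a dimension count.
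\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\S_1,\ldots,\S_{d+1}$ be finite sets of points in $\R^d$, called {\em colours}. Points of different colours are regarded as distinct even if they coincide. These sets form a {\em colourful point configuration}, and a set with at most one point of each colour is a {\em colourful simplex}. We call a colourful simplex {\em hitting} if its convex hull contains $\zero$. By the colourful \cara{} theorem of \bara~\cite{Bar82}, a hitting simplex exists as soon as $\zero\in\conv(\S_i)$ for every $i$.

Call a configuration {\em admissible} if $|\S_i|=d+1$ and $\zero\in\conv(\S_i)$ for every $i$, and write $\mu(d)$ for the least number of hitting simplices in an admissible configuration. Deza, Huang, Stephen, and Terlaky~\cite{DHST06} placed $\mu(d)$ between $2d$ and $d^2+1$ and conjectured that the upper bound is the true value. Quadratic lower bounds were found by \bara{} and Matou\v{s}ek~\cite{BM07} and by Stephen and Thomas~\cite{ST08}. They were raised to about $d^2/2$ by Deza, Stephen, and Xie~\cite{DSX11} and by Deza, Meunier, and Sarrabezolles~\cite{DMS14}. Sarrabezolles~\cite{Sar15} then settled the conjecture.

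\begin{theorem}[Sarrabezolles]\label{thm:geom}
For all $d\geq 1$, we have $\mu(d)=d^2+1$.
\end{theorem}

Her proof, the only earlier one we know, works with {\em octahedral systems}, a combinatorial model proposed by \bara{} (see~\cite{DSX11,DMS14}). It writes such a system as a symmetric difference of other systems, and controls the cancellations by an induction, a case analysis, and an auxiliary graph. We keep the model, but write the system as a {\em disjoint union} of minimal systems, so that nothing cancels. Each minimal system is then handled by the fact that a homogeneous linear system with more unknowns than equations has a nonzero solution.

Our bound for minimal systems, Proposition~\ref{prop:minimal}, has close relatives in other areas. It is a parity analogue of Tarsi's lemma on minimally unsatisfiable formulas~\cite{AL86} and of Simpson's theorem on minimal covers (see~\cite[Appendix~A]{BBMST}). Its proof adapts the linear algebra approach to Tarsi's lemma, for which we refer to Davydov, Davydova, and Kleine B\"uning~\cite{DDK98} and to Kullmann's linear autarkies~\cite{Kul00}. The proposition can also be deduced from the splitting theorem of Lovitz and Petrov~\cite{LP23} for product tensors. We use none of these results, and everything needed for Theorem~\ref{thm:geom} is proved below.

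Section~\ref{sec:prelim} recalls the standard passage from points to octahedral systems and introduces the partition into minimal systems. Section~\ref{sec:proof} contains the dimension count and the proof of Theorem~\ref{thm:geom}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Octahedral systems}

Fix pairwise disjoint finite sets $V_1,\ldots,V_n$ with $|V_i|\geq 2$. They are called {\em classes}, and their elements {\em vertices}. A {\em box} is a product $X_1\times\cdots\times X_n$ of two-element sets $X_i\subseteq V_i$. A set $\Omega\subseteq V_1\times\cdots\times V_n$ is an {\em octahedral system} if it has an even number of elements in every box. Its elements $f=(f_1,\ldots,f_n)$ are its {\em edges}. A class is {\em covered} in $\Omega$ if all its vertices appear in edges of $\Omega$.

A configuration is {\em generic} if any $d+1$ points taken from $\zero$ and the points of the configuration are affinely independent. The next lemma combines two known facts, the Octahedron Lemma~\cite{BM07,DHST06} and \bara's strong form of his theorem~\cite[Theorem~2.3]{Bar82}. We include the usual arguments for completeness.

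\begin{lemma}\label{lem:geometry}
For a generic admissible configuration, the set
$$\Omega=\bigl\{(x_1,\ldots,x_{d+1})\in\S_1\times\cdots\times\S_{d+1}:\ \zero\in\conv\{x_1,\ldots,x_{d+1}\}\bigr\}$$
is an octahedral system in which every class is covered.
\end{lemma}

\begin{pf}
Fix a box $X$ and view its elements as $d$-simplices. Take a ray from $\zero$ that is not contained in the linear span of any $d-1$ points of the configuration. This ray crosses one facet of each hitting simplex of $X$, and zero or two facets of every other simplex of $X$. Each of these facets belongs to exactly two simplices of $X$, so $|\Omega\cap X|$ is even.

Now let $x$ be a point of the configuration, say $x\in\S_{d+1}$. Among all points $z=\sum_{i=1}^d\lambda_ix_i$ with $x_i\in\S_i$ and $\lambda_i\geq 0$, choose one nearest to $-x$. Suppose that $z\neq -x$. Since $x_1,\ldots,x_d$ is a basis, some $\lambda_i$ is zero, for otherwise $z$ could move towards $-x$. By genericity, $\zero$ is interior to $\conv(\S_i)$, so some $y\in\S_i$ satisfies $\langle y,-x-z\rangle>0$. For small $\varepsilon>0$, the point $z+\varepsilon y$ is then a better choice than $z$. Hence $z=-x$, which gives $(x_1,\ldots,x_d,x)\in\Omega$.\qed
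\end{pf}

\subsection{Decompositions}

A nonempty octahedral system is {\em minimal} if none of its nonempty proper subsets is an octahedral system on the same classes. A class is {\em active} in $\Omega$ if at least two of its vertices appear in edges of $\Omega$. Since every edge lies in a box, a nonempty octahedral system has at least two edges, and therefore at least one active class.

\begin{lemma}\label{lem:partition}
Every octahedral system is a disjoint union of minimal ones.
\end{lemma}

\begin{pf}
A nonempty octahedral system contains a minimal one. Removing it leaves an even number of edges in every box, so we can repeat until no edge remains.\qed
\end{pf}

\section{Proof of the main result}\label{sec:proof}

As in~\cite{Sar15}, the lower bound on $\mu(d)$ comes from the following combinatorial statement.

\begin{theorem}[Sarrabezolles]\label{thm:oct}
An octahedral system with $n\geq 2$ classes of size $n$, of which $k\geq 1$ are covered, has at least $k(n-2)+2$ edges.
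\end{theorem}

We first check that this gives Theorem~\ref{thm:geom}, with no assumption of general position.

\begin{potgeom}
Every admissible configuration has generic admissible configurations arbitrarily close to it. Indeed, perturb each $\S_i$ to make it affinely independent, and translate it slightly so that $\zero$ becomes interior to its convex hull. This is an open condition, so it survives a further perturbation to a generic configuration. If the moves are small enough, a colourful simplex that was not hitting does not become hitting. It therefore suffices to prove the lower bound for generic configurations. For these, Lemma~\ref{lem:geometry} and Theorem~\ref{thm:oct} with $k=n=d+1$ give at least $(d+1)(d-1)+2=d^2+1$ hitting simplices.

The upper bound is due to~\cite{DHST06}, and the following example verifies it. Let $b_1,\ldots,b_d$ be the standard basis, let $c=(b_1+\cdots+b_d)/(d+1)$, and set
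$$\S_i=\{-b_i,b_i,2b_i,\ldots,db_i\}\quad(1\leq i\leq d),\qquad \S_{d+1}=\{c,c-b_1,\ldots,c-b_d\}.$$
The points of $\S_{d+1}$ sum to $\zero$, so the configuration is admissible. A colourful simplex is hitting exactly when it consists of a point $y\in\S_{d+1}$ and, for each $i\leq d$, a point of $\S_i$ whose $i$th coordinate has sign opposite to that of $y$. There is one such simplex for $y=c$, and there are $d$ for each $y=c-b_j$, making $d^2+1$ in total.\qed
\end{potgeom}

Theorem~\ref{thm:oct} rests on the following bound for minimal systems.

\begin{proposition}\label{prop:minimal}
If $\Omega\subseteq V_1\times\cdots\times V_n$ is a minimal octahedral system, then
$$|\Omega|\geq 2+\sum_{V_i\text{ active}}(|V_i|-2).$$
\end{proposition}

\begin{pf}
Fix two distinct edges $e$ and $g$. Let $W$ be the vector space of weight functions $w:V_1\cup\cdots\cup V_n\to\R$ that vanish on the inactive classes and satisfy
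$$w(e_i)=0\qquad\text{and}\qquad\sum_{x\in V_i}w(x)=0\qquad\text{for all }i.$$
Each active class contributes $|V_i|-2$ to $\dim W$, so we must show that $|\Omega|-2\geq\dim W$. Suppose not. Define the weight of an edge $f$ by $w(f)=\sum_iw(f_i)$. The $|\Omega|-2$ equations $w(f)=0$, for $f\in\Omega\setminus\{e,g\}$, have a nonzero solution $w\in W$. We have $w(e)=0$, and after replacing $w$ by $-w$ if necessary, we have $w(g)\leq 0$. Thus {\em no edge of $\Omega$ has positive weight}.

Let $J\neq\emptyset$ be the set of indices $j$ such that $w$ is not identically zero on $V_j$. The weights in each class sum to zero, so for each $j\in J$ we can pick $t_j\in V_j$ with $w(t_j)>0$. In particular, $t_j\neq e_j$. Set
$$\Omega'=\{f\in\Omega:\ f_j=e_j\text{ for all }j\in J\}.$$
This set contains $e$, and it differs from $\Omega$ because the classes indexed by $J$ are active. We show that $\Omega'$ is an octahedral system, contrary to the minimality of $\Omega$.

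Let $X=X_1\times\cdots\times X_n$ be a box meeting $\Omega'$, so that $e_j\in X_j$ for all $j\in J$. Let $Y$ be the box obtained by replacing $X_j$ with $\{e_j,t_j\}$ for each $j\in J$. By the definition of $\Omega'$, we have $\Omega'\cap X=\Omega'\cap Y$. All vertices used by $Y$ have nonnegative weight, so an edge of $\Omega\cap Y$ containing some $t_j$ would have positive weight. Hence there is no such edge, and
$$\Omega'\cap X=\Omega'\cap Y=\Omega\cap Y.$$
The last set has even cardinality, as required.\qed
\end{pf}

\begin{potoct}
By Lemma~\ref{lem:partition}, the given system $\Omega$ is a disjoint union of minimal systems $\Omega_1,\ldots,\Omega_r$, with $r\geq 1$. Let $a_s\geq 1$ be the number of classes active in $\Omega_s$. We claim that $a_1+\cdots+a_r\geq k$. If $r\geq n$, this holds because $n\geq k$. If $r<n$, then among the $n$ vertices of any covered class, two appear in the same $\Omega_s$. Every covered class is then active in some $\Omega_s$, and the claim holds again. Proposition~\ref{prop:minimal} now gives
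$$|\Omega|=\sum_{s=1}^r|\Omega_s|\geq(a_1+\cdots+a_r)(n-2)+2r\geq k(n-2)+2,$$
which completes the proof.\qed
\end{potoct}

\end{document}
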